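\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\osc}{\mathrm{osc}\,}

\begin{document}

\title{Resummed field theory for zero temperature soft anharmonic spin glasses in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $M$-component soft spin glass introduced by Urbani has, for $M\to\infty$, a zero temperature transition in a field where the replicon mass is positive and the bare cubic couplings diverge. We determine what becomes of this point at large finite $M$, in any dimension, by bounding all the diagrams of the loop expansion and summing the leading ones. Two scales appear. At distance $M^{-1/2}$ from the mean field critical point the singularity is rounded. There we obtain the density of states in closed form: the mean field gap is filled by an $\omega^4$ tail with a non-perturbative amplitude. At distance $M^{-1/3}$ inside the mean field glass phase the theory reduces, diagram by diagram, to an Ising spin glass of two-level systems in a strong random field. For this model we prove that, below an explicit threshold, the Gibbs state is unique at all temperatures including zero, and we bound the mean avalanche size from both sides. It follows that the mean field transition is avoided in every finite dimension. A true transition, if present, is displaced by at least a known constant times $M^{-1/3}$. We give all results for a general power law edge of the stiffness distribution.
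\end{abstract}

\maketitle

\section{Introduction}

It is still not known whether a finite dimensional spin glass has a transition in a magnetic field. Replica symmetry breaking (RSB) predicts one \cite{MPV}, droplet theory excludes it \cite{FH}, and the perturbative renormalization group has no stable fixed point just below six dimensions \cite{BR}. This has motivated expansions around mean field transitions located at zero temperature \cite{PT}. One starting point is the Ising model on the Bethe lattice, which leads to an expansion below eight dimensions \cite{A22,A25}. Another is the KHGPS model of soft anharmonic spins \cite{KHGPS}. At strong coupling its transition occurs when the first double wells appear in the effective single spin potential, and the spin glass susceptibility stays finite \cite{KHGPS,FU}. The two critical points look very different.

Urbani \cite{U22} placed the KHGPS model on a $d$-dimensional lattice with $M$ spins per site and, following \cite{Moore}, set up a loop expansion in $1/M$. His main result concerns the bare theory restricted to the replicon sector. If $\mu$ is the distance from the mean field critical point, the mass stays positive while the cubic couplings behave as $g_1\sim\mu^{-1/2}$ and $g_2\sim T\mu^{-5/2}$. He left open whether this signals a non-perturbative transition or a first order one. He also asked whether $1/M$ corrections fill the gap of the Hessian with the $\omega^4$ tail seen in simulations of related models \cite{Das}. To our knowledge no loop correction has been computed since (see \cite{U24} for a review). At the mean field level it was recently found that the critical spectrum is not universal: if the stiffness distribution vanishes at its edge with exponent $\gamma$, the density of frequencies is $\omega^{4+2\gamma}$ \cite{PLD}.

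In this work we keep all the sectors of the field theory and sum its leading terms to all orders. We allow any $\gamma\geq0$, the case of \cite{U22} being $\gamma=0$. We find three things.
\begin{enumerate}
\item[(i)] For $|\mu|\sim M^{-1/2}$ the loop expansion sums to a Gaussian smearing of the local stiffness, and nothing is singular at $\mu=0$. The density of states is given by Eq.~\eqref{dos} and has an $\omega^4$ tail for every $\gamma$.
\item[(ii)] For $\mu=-tM^{-1/(3+2\gamma)}$ the theory becomes the Ising spin glass of Eq.~\eqref{HI}, with no free parameters.
\item[(iii)] This Ising model has no transition at any temperature for $t<t_*$, with $t_*$ given by Eq.~\eqref{N}. Its mean avalanche size tends to one for $t\to0$ and to infinity for $t\to\infty$. Hence $M^{-1/(3+2\gamma)}$ is exactly the scale on which collective behavior sets in.
\end{enumerate}
Results (i) and (ii) are field theoretic derivations. They use the replica method, as \cite{U22} does, and the usual assumption that the limits $M\to\infty$ and $T\to0$ of a scaling form can be read from the sum of its leading diagrams. Result (iii) is a theorem about the Ising model, proved without replicas. We do not decide whether a transition exists for $t\geq t_*$.

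\section{Definition of the model}

Each site $i$ of the hypercubic lattice, with adjacency matrix $c$, carries real spins $x_{i\alpha}$, $\alpha=1,\ldots,M$. The Hamiltonian is \cite{U22}
\beq
H=\frac{J}{\sqrt{2dM}}\sum_{i<j}c_{ij}\sum_{\alpha\beta}J_{ij}^{\alpha\beta}x_{i\alpha}x_{j\beta}+\sum_{i\alpha}\left(\frac{k_{i\alpha}}2x_{i\alpha}^2+\frac{x_{i\alpha}^4}{24}-h_{\rm ext}x_{i\alpha}\right),
\label{H}
\eeq
with independent standard Gaussian $J_{ij}^{\alpha\beta}$. The stiffnesses are independent, with a bounded density on $[k_{\min},k_{\max}]$, $k_{\min}>0$, such that
\beq
p(k)\simeq p_0\,(k-k_{\min})^\gamma\qquad (k\to k_{\min}).
\eeq
We write $b_{ij}=J^2c_{ij}/2d$. In momentum space this matrix is the number $b=(J^2/d)\sum_{n=1}^d\cos p_n\in[-J^2,J^2]$.

\section{The field theory to all orders}

\subsection{The $M\to\infty$ limit}

The replica symmetric saddle point describes a single spin in the potential \cite{KHGPS,U22}
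\beq
\hat v(x)=\frac m2x^2+\frac{x^4}{24}-fx,\qquad m=k-J^2\chi,\qquad f=h_{\rm ext}+J\sqrt q\,z,
\eeq
where $z$ is a standard Gaussian variable. Angular brackets denote the thermal average and an overline the disorder average. Let $X=\langle x\rangle$ and let primes on $X$ denote derivatives in $f$. Then $q=\overline{X^2}$ and $\chi=\overline{X'}$. We call $P_0$ the density of $f$ at $f=0$, and we set
\beq
\mu=k_{\min}-J^2\chi,\qquad \epsilon=\max(-\mu,0).
\eeq
The critical point is $T=0$, $\mu=0$, reached at $h_{\rm ext}=H_c$. We shall need
\beq
R=\overline{X'^2},\qquad A=\tfrac12\overline{(X^2)''},\qquad B=\tfrac23\overline{(X^3)'},\qquad C=\tfrac12\overline{X'''} .
\eeq
In $A$, $B$ and $C$ the derivatives can be moved onto the Gaussian weight, so these three quantities are finite and continuous through the critical point. We call $R_c$ the limit of $R$ at $T=0$, $\mu\to0^+$.

We consider the part of the critical line where the bare theory is massive:
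\beq
r\equiv1-J^2R_c>0,\qquad D(b)\equiv(1-bA)^2-b^2BC>0\quad\text{for }|b|\leq J^2.
\label{massive}
\eeq
The first condition is the positivity of the replicon mass, and we shall see that the second controls the other sectors. Both hold for large $J$. In that limit almost all spins have $X\simeq(6h_{\rm ext})^{1/3}$ and $X'\simeq2/X^2$, so $\mu=0$ gives $X^2\simeq2J^2/k_{\min}$. Then $R_c$ and $A$ are $O(J^{-4})$, $B=O(1)$ and $C=O(J^{-8})$, so that $r\to1$ and $D\to1$. Since $D(J^2)$ is the Jacobian of the equations for $q$ and $\chi$, the saddle point continues through $H_c$, with $\mu\simeq\mu_1(h_{\rm ext}-H_c)$. For large $J$ the slope is $\mu_1\simeq2k_{\min}/3H_c$.

If $x^*$ is a stationary point of $\hat v$, with curvature $\kappa=m+x^{*2}/2$, then
\beq
\hat v(x^*+u)-\hat v(x^*)=\frac{u^2}2\left(\kappa-\frac{x^{*2}}3\right)+\frac{u^2(u+2x^*)^2}{24}.
\label{square}
\eeq
Thus $x^*$ is a global minimum if and only if $x^{*2}\leq3\kappa$. At the global minimum $\kappa$ is of the order of $|m|+|f|^{2/3}$.

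\subsection{Diagrammatic rules}

For replica vectors $x=(x_1,\ldots,x_n)$ and $y$ we use the notation
\beq
[F(x,y)]=\frac1T\sum_{a=1}^nF(x_a,y_a).
\eeq
We compute correlation functions, so we set $n=0$ throughout. The bracket of a constant is then zero.

The average over the couplings gives each pair of spins on sites $i,j$ the weight $\exp(b_{ij}[xy]^2/2M)$. We decouple it with a Gaussian random quadratic form $V_i(x)$ and shift $V_i$ to the saddle point. In the notation of \cite{U22}, $V_i(x)=J^2\sum_{ab}\delta q_i^{ab}x_ax_b/2T^2$. With $\EE=\overline{\langle\cdot\rangle}$ the single spin average over independent replicas, we get
\beq
\overline{Z^n}\propto\int\mathcal DV\exp\Big\{M\sum_i\big(\ln\EE\,e^{V_i}-\EE\,V_i\big)\Big\},\qquad\int\mathcal DV\,V_i(x)V_j(y)=\frac{b_{ij}}{2M}[xy]^2 .
\label{action}
\eeq
A vertex with $E$ line ends is $M$ times a cumulant of order $E$ of the measure $\EE$. We absorb the vertices with $E=2$ into the propagator, which we call $\KK_{ij}(x,y)/M$. Sharing the factor $1/M$ of each line between its two ends, a vertex with $E\geq3$ carries $M^{1-E/2}$. An observable $O$ of one tagged spin on site $i$ is computed by inserting $\EE(Oe^{V_i})/\EE\,e^{V_i}$ in Eq.~\eqref{action}.

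\subsection{The propagator}

Define a linear map on quadratic forms by $(\LL F)(x)=\frac12{\rm Cov}\big([x\tilde x]^2,F(\tilde x)\big)$, with $\tilde x$ distributed according to $\EE$. The sum of the chains is
\beq
\KK=\frac b2\,(1-b\LL)^{-1}[xy]^2 .
\label{chain}
\eeq
Let $W(m,f)=T\ln\int\de x\,e^{-\hat v/T}$, so that $\partial_fW=X$ and $-2\partial_mW=X^2+TX'$. All the moments we need follow by expanding
\beq
\ln\big\langle e^{[\xi x]+[\eta x^2]/2}\big\rangle=[W(m-\eta,f+\xi)]
\eeq
in the replica vectors $\xi$ and $\eta$. Dropping terms with an explicit factor $T$, one finds
\beq
\LL\begin{pmatrix}[x^2]\\{}[x]^2\end{pmatrix}=\mathsf T\begin{pmatrix}[x^2]\\{}[x]^2\end{pmatrix},\qquad
\LL\begin{pmatrix}[x^2\eta]\\{}[x\eta][x]\end{pmatrix}=\mathsf T\begin{pmatrix}[x^2\eta]\\{}[x\eta][x]\end{pmatrix}+\frac{[\eta]}2\,\mathsf U\begin{pmatrix}[x^2]\\{}[x]^2\end{pmatrix},
\label{LA}
\eeq
where
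\beq
\mathsf T=\begin{pmatrix}A&B\\C&A\end{pmatrix},\qquad
\mathsf U=\begin{pmatrix}B/2-q\chi&\overline{X^4}-q^2\\A-\chi^2&3B/2-q\chi\end{pmatrix}.
\eeq
These are the longitudinal and anomalous sectors \cite{TDP}. In the same way, using $\overline{XX''}=A-R$,
\beq
\begin{split}
\LL[xy]^2={}&R[xy]^2+C[x^2y^2]+(A-R)\big([x^2y][y]+[xy^2][x]\big)+B[xy][x][y]\\
&+\tfrac12{\rm Cov}_{k,z}\big(X'[x^2]+X^2[x]^2,\;X'[y^2]+X^2[y]^2\big).
\end{split}
\eeq
Combining this with Eq.~\eqref{LA} for $\eta=y$ and $\eta=y^2$ gives the replicon eigenvector:
\beq
\LL e=Re,\qquad e=[xy]^2-[x^2y][y]-[xy^2][x]+\tfrac12[x^2][y^2].
\eeq
We solve the last relation for $[xy]^2$ and insert it in Eq.~\eqref{chain}. With $\mathsf G=(1-b\mathsf T)^{-1}$ we obtain
\beq
\KK=\frac\Gamma2[xy]^2+\frac\Lambda4[x^2][y^2]+\KK',\qquad
\Gamma=\frac b{1-bR},\qquad\Lambda=\Gamma-b\,\mathsf G_{11}+b^2(\mathsf{GUG})_{21}.
\label{K}
\eeq
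The remainder $\KK'$ is a combination of $[x^2y^2]$, $[x^2y][y]$, $[xy][x][y]$, $[x^2][y]^2$, $[x]^2[y]^2$ and their images under $x\leftrightarrow y$. The only denominators are $1-bR$ and $\det(1-b\mathsf T)=D(b)$. By Eq.~\eqref{massive}, at the critical point all the coefficients are finite and decay exponentially with $|i-j|$. Lattice sums therefore converge, and any singularity of a diagram comes from its vertices.

\subsection{The vertices}

The brackets hide powers of $1/T$, most of which cancel. To expose the cancellation we measure all replicas from the first one, in the spirit of Cardy's variables for random field models \cite{Cardy}:
\beq
x_a=x_1+\sqrt T\,w_a .
\eeq
We Taylor expand each bracket around $(x_1,y_1)$. The term of order zero vanishes because $n=0$, and the term of order one is proportional to $[x]$ or $[y]$. For example
\beq
[xy]=x_1[y]+y_1[x]+w^x\cdot w^y,\qquad[x^2]=2x_1[x]+w^x\cdot w^x .
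\label{split}
\eeq
Higher orders carry positive powers of $\sqrt T$. Each end of a line is now a product of two factors chosen among $x_1$, $[x]$ and $w_a$, with a bounded coefficient.

The factors $[x]$ are harmless. At $n=0$ one has $\langle[x]F\rangle=\partial_f\langle F\rangle$ for any function $F$ of the replicas. Integrating by parts,
\beq
\EE\big([x]^jF\big)=(J\sqrt q)^{-j}\;\overline{{\rm He}_j(z)\,\langle F\rangle},
\label{hermite}
\eeq
where ${\rm He}_j$ is a Hermite polynomial. Powers of $z$ and $x_1$ are controlled by the Gaussian weight. The remaining sums over replica indices only produce integers independent of $M$ and $T$. So only the moments of $w$ can be large.

These moments follow from Eq.~\eqref{square} by Laplace's method. Fluctuations in the lowest well have variance of order $T/(\kappa+\sqrt T)$. For $m<0$ and $|f|\ll|m|^{3/2}$ there are two wells at $\pm\sqrt{6|m|}$, whose energies differ by $2|f|\sqrt{6|m|}$. Hence
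\beq
\langle|w|^l\rangle\lesssim(\kappa+\sqrt T)^{-l/2}+\mathbf 1_{m<0}\,(|m|/T)^{l/2}\,e^{-|f|\sqrt{|m|}/T}.
\label{wmom}
\eeq
The fraction of spins with curvature below $\kappa$ is at most of order $(\kappa+\epsilon)^\gamma\kappa^{5/2}$. Consider a single average $\EE$ with $E$ line ends, containing $l\leq2E$ factors $w$. Multiplying it by $M^{1-E/2}$ and integrating Eq.~\eqref{wmom} over $m$ and $f$, we get the bound
\beq
\mathcal V_{E,l}\lesssim M^{1-E/2}|\ln T|+\frac{M(\epsilon+\sqrt T)^\gamma\,T^{5/4}}{(MT)^{E/2}}+MT\epsilon^{\gamma+1/2}\,\frac{(\epsilon/T)^{l/2}}{M^{E/2}} .
\label{power}
\eeq
The three terms come from stiff spins, from nearly quartic wells with $\kappa\sim\sqrt T$, and from nearly degenerate double wells, which we call two-level systems (TLS).

A cumulant also contains products of several averages, which share one factor $M$. In both scaling limits below, Eq.~\eqref{power} shows that, up to logarithms, an average with one end is $O(M^{-1/2})$ and an average with more ends is $O(M^{-1})$. For $E\geq3$ such products contribute $O(M^{-1/2})$, again up to logarithms, and we drop them.

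For $\gamma=0$ and $\mu>0$ the first term of Eq.~\eqref{wmom} with $l=6$ averages to $\int_\mu\de\kappa\,\kappa^{-3/2}\sim\mu^{-1/2}$. This is the divergence of $g_1$ found in \cite{U22}, and also that of $g_2$ at the crossover $T\sim\mu^2$. The bound \eqref{power} covers every vertex, in every sector, on both sides of $H_c$.

\section{The density of states}

\subsection{Summing the loops for $|\mu|\sim M^{-1/2}$}

Let $M\to\infty$ with $\mu\sqrt M$ and $MT$ fixed. By Eq.~\eqref{wmom}, $R\to R_c$. By Eq.~\eqref{power}, every internal vertex is $O(M^{-1/4})$. In particular the cubic couplings, which enter as $g_{1,2}/\sqrt M$, remain small.

Now tag a spin, with an observable $O$ supported on $|m|\lesssim M^{-1/2}$ and $|x_a|\lesssim M^{-1/4}$. On this spin $w\sim M^{1/4}$. A line end with two factors $w$ therefore compensates its factor $M^{-1/2}$, while any other line end is small. The diagrams that survive have no internal vertex and any number of lines from the tagged spin to itself. Their sum is $\EE\{O\exp(\KK_{ii}(x,x)/2M)\}$.

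No term of $\KK'$ contains four factors $w$ without a power of $T$. We may therefore replace $\KK_{ii}(x,x)$ by $\sigma^2[x^2]^2/4$, where
\beq
\sigma^2=2\Gamma_{ii}+\Lambda_{ii}=\int\frac{\de^dp}{(2\pi)^d}\left\{\frac{3b}{1-bR_c}-b\,\mathsf G_{11}+b^2(\mathsf{GUG})_{21}\right\}.
\label{sigma}
\eeq
With $D\zeta$ the standard Gaussian measure, the sum becomes
\beq
\EE\left\{O\,e^{\sigma^2[x^2]^2/8M}\right\}=\int D\zeta\;\EE\left\{O\,e^{\sigma\zeta[x^2]/2\sqrt M}\right\}.
\eeq
The right hand side describes a spin in the potential $\hat v$ with $m$ replaced by $m-\sigma\zeta/\sqrt M$. As $O$ may involve any number of replicas, this fixes the law of the single spin Gibbs measure. Near zero the effective stiffness has the density
\beq
\Pi(m)=p_0\left(\frac\sigma{\sqrt M}\right)^{\gamma}\Phi_\gamma\!\left(\frac{\sqrt M(m-\mu)}\sigma\right),\qquad\Phi_\gamma(y)=\int_{-\infty}^yD\zeta\,(y-\zeta)^\gamma .
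\label{Pi}
\eeq
This is an entire function of $\mu$. The sharp edge that defines the mean field transition has disappeared.

The quantity $\sigma^2/M$ is the variance of the Onsager reaction term, which gives a check. For large $J$, Eq.~\eqref{sigma} reduces to $\sigma^2\simeq J^4(3R_c-\chi^2)/2d\to k_{\min}^2/d$. In that limit the reaction term is $J^2\chi=k_{\min}$ times the mean of $2dM$ squared Gaussian couplings, whose variance is indeed $k_{\min}^2/dM$.

\subsection{The scaling function}

We now send $MT\to0$. The curvature $\kappa$ of the tagged spin is then the inverse of the diagonal element of $\mathcal H^{-1}$, where $\mathcal H$ is the Hessian in the ground state. We change variables from $(m,f)$ to $(\kappa,x^*)$, with Jacobian $\kappa$, and impose $x^{*2}\leq3\kappa$. The density of $\kappa$ is
\beq
P_0\,\kappa\int_{-\sqrt{3\kappa}}^{\sqrt{3\kappa}}\de x^*\;\Pi\big(\kappa-x^{*2}/2\big).
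\eeq
There are $O(M^{-1/4})$ spins per site with $\kappa\sim M^{-1/2}$. They are far apart, and each gives one eigenvalue.

To locate it, let $u$ be the row of $\mathcal H$ that couples the spin to the others, and $G$ the inverse Hessian of the others. The Schur complement of $\mathcal H-\lambda$ on the spin is $\kappa-\lambda(1+|Gu|^2)$ to first order in $\lambda$. The matrix $S_{ij}=M^{-1}\sum_{\alpha\beta}G_{i\alpha,j\beta}^2$ is the replicon chain $R_c/(1-bR_c)$. Thus $|Gu|^2\to J^2R_c/r$, and the eigenvalue is $\lambda=r\kappa$. For $\lambda$ and $|\mu|$ of order $M^{-1/2}$ we obtain
\beq
\rho(\lambda)\simeq\frac{2P_0}{r^{5/2}}\;\lambda^{3/2}\int_0^{\sqrt3}\de y\;\Pi\!\left(\frac\lambda r\Big(1-\frac{y^2}2\Big)\right).
\label{dos}
\eeq

Equations \eqref{sigma}, \eqref{Pi} and \eqref{dos} answer the question of \cite{U22} in the critical region. For $\lambda\ll M^{-1/2}$,
\beq
\rho(\lambda)\simeq2\sqrt3\,P_0\,r^{-5/2}\,\Pi(0)\,\lambda^{3/2},
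\eeq
which is the $\omega^4$ law with $\lambda=\omega^2$. It holds on both sides of $H_c$ and for every $\gamma$. For large $\mu\sqrt M$ its amplitude falls as $e^{-M\mu^2/2\sigma^2}$. So the mean field gap $\lambda<r\mu$ is filled, although the expansion of Eq.~\eqref{dos} in $1/M$ vanishes there to all orders. At $\mu=0$ the law $\omega^{4+2\gamma}$ of \cite{PLD} is recovered only for $\omega\gg M^{-1/4}$. For $\gamma=0$ the exponent is the same in the two regimes, and the low frequency amplitude is smaller by the universal factor $\sqrt{3/8}$.

That a positive density of effective stiffness at $m=0$ gives an $\omega^4$ law is known \cite{GC,GPS,PLD}. The new input is the computation of this density from the Hamiltonian \eqref{H}.

\section{The two-level system sector}

\subsection{The scaling limit}

The last term of Eq.~\eqref{power} tells us where internal vertices start to matter. For $l=2E$ it is of order one for all $E$ at once if
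\beq
\mu=-t\,M^{-\theta},\qquad T=\tau\,M^{-\theta-1/2},\qquad\theta=\frac1{3+2\gamma},
\label{window}
\eeq
with $t,\tau>0$ fixed. For $\gamma=0$ this means $|\mu|\sim M^{-1/3}$ and $T\sim M^{-5/6}$.

In this limit $MT\to\infty$. For $E\geq3$ the three terms of Eq.~\eqref{power} are of order
\beq
M^{1-E/2}\ln M,\qquad(MT)^{-1/4-E/2},\qquad M^{-(2E-l)/4}.
\eeq
Only the TLS term with $l=2E$ survives. To evaluate it we set $k-k_{\min}=\upsilon M^{-\theta}$ with $0<\upsilon<t$, and $f=\varphi M^{-(1+\theta)/2}$. The two wells are at $x=M^{-\theta/2}\ell s$, with $s=\pm1$ and $\ell=\sqrt{6(t-\upsilon)}$. Their Boltzmann weights are $e^{\varphi\ell s/\tau}$, and $w_a=M^{1/4}\hat w_a$ with $\hat w_a=\ell(s_a-s_1)/\sqrt\tau$. All powers of $M$ cancel:
\beq
M^{1-E/2}\,\EE(w_{a_1}\cdots w_{a_{2E}})\;\to\;p_0P_0\int_0^t\de\upsilon\,\upsilon^\gamma\int_{-\infty}^\infty\de\varphi\,\langle\hat w_{a_1}\cdots\hat w_{a_{2E}}\rangle .
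\label{vertex}
\eeq
From now on $\upsilon$ is a random variable on $[0,t]$ with density proportional to $\upsilon^\gamma$, and
\beq
\nu=\frac{p_0P_0\,t^{\gamma+1}}{\gamma+1}
\eeq
is the number of TLS per site and per unit $\varphi$.

The TLS also contribute to the vertex with $E=2$, since $R\to R_c+4\nu\overline{\ell^3}/3\tau$. We keep $R_c$ in the propagator and expand in the second term, which amounts to allowing $E=2$ in Eq.~\eqref{vertex}. Thus from here on
\beq
\Gamma_{ij}=\sum_{L\geq1}R_c^{L-1}(b^L)_{ij}\geq0,\qquad\sum_j\Gamma_{ij}=\frac{J^2}r .
\eeq

By Eqs.~\eqref{K} and \eqref{split}, the part of a line with four factors $w$ is
\beq
\frac{\Gamma_{ij}}2(\hat w^x\cdot\hat w^y)^2+\frac{\Lambda_{ij}}4(\hat w^x\cdot\hat w^x)(\hat w^y\cdot\hat w^y).
\eeq
The second term drops out. Indeed $s_a^2=1$ and $n=0$ give $\hat w\cdot\hat w=-2\ell s_1\sum_a\ell s_a/\tau$, so that $\langle(\hat w\cdot\hat w)F\rangle=-2\ell\,\partial_\varphi\langle s_1F\rangle$. Here $F$ is the product of the other line ends at the vertex. It vanishes when all replicas agree, so the integral over $\varphi$ has no boundary term and is zero.

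The limiting theory therefore has the vertices \eqref{vertex} with $E\geq2$, joined by lines $\frac12\Gamma_{ij}(\hat w^x\cdot\hat w^y)^2$. The anomalous and longitudinal sectors have decoupled without being frozen by hand.

\subsection{The equivalent Ising model}

These diagrams can be summed by exhibiting a model that generates them. Put $K$ Ising spins on each site, and let $\alpha,\beta$ now label all the spins of the lattice. Consider, at temperature $\tau$,
\beq
H_I=-\sum_{\alpha<\beta}\JJ_{\alpha\beta}\,\ell_\alpha\ell_\beta\,s_\alpha s_\beta-\sum_\alpha\varphi_\alpha\ell_\alpha s_\alpha .
\label{HI}
\eeq
All the random variables are independent. The $\ell_\alpha$ are copies of $\ell$. For spins on sites $i$ and $j$, possibly equal, $\JJ_{\alpha\beta}$ is a centered Gaussian of variance $\Gamma_{ij}$. The field $\varphi_\alpha$ is a centered Gaussian whose density at the origin is $\nu/K$, so its width is of order $K$.

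We expand this model as in Eq.~\eqref{action}, with $x=\ell s$ and with $\tau$ in place of $T$. Lines are $\frac12\Gamma_{ij}[xy]^2$ and vertices are $K$ times cumulants. Self-interactions vanish because $[x^2]=0$. The shift to the saddle point adds $O(K)$ to the variance of $\varphi$, which is negligible against $K^2$.

By the analogue of Eq.~\eqref{hermite}, each factor $[x]$ costs $1/K$. In the products $x_1[y]$ and $y_1[x]$ of Eq.~\eqref{split} we assign $K^{-1/2}$ to each of the two factors. Then every factor other than $w$ costs $K^{-1/2}$. An average that contains some $w$ is confined to $\varphi=O(1)$ and costs a further $1/K$. There are four cases for a vertex with $E\geq2$:
\begin{itemize}
\item a product of two or more averages is $O(1/K)$;
\item a single average with no $w$ is $O(K^{1-E})$;
\item a single average with $0<l<2E$ factors $w$ is $O(K^{-1/2})$;
\item a single average with $l=2E$ tends to the right hand side of Eq.~\eqref{vertex}.
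\end{itemize}
Hence the limit $K\to\infty$ of the model \eqref{HI} and the limit \eqref{window} of the model \eqref{H} have the same diagrams, with the same values.

Observables built from differences of replicas act as additional line ends and carry over in the same way. An example is the spin glass susceptibility $\chi_{SG}=(MT^2)^{-1}\sum_{\alpha,j\beta}\overline{\langle x_{i\alpha}x_{j\beta}\rangle_c^2}$, which is a replicon two point function at zero momentum. Chains with no TLS contribute $R_c/r$. Otherwise each external point reaches the first TLS through a chain, which gives a factor $1+R_cJ^2/r=1/r$. Therefore
\beq
\chi_{SG}\to\frac{R_c}r+\frac{\chi_I}{r^2},\qquad\chi_I=\frac1{\tau^2}\sum_{\alpha\in i}\sum_\beta\overline{\ell_\alpha^2\ell_\beta^2\langle s_\alpha s_\beta\rangle_c^2}.
\label{chi}
\eeq

The idea that interacting oscillators turn into coupled TLS goes back to \cite{KH,GPS,PSG}. Equations \eqref{window} and \eqref{HI} identify a limit in which it is exact.

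\subsection{Checks}

The couplings can be recovered without replicas, directly at $T=0$. Take two spins with Hessian rows $u_\alpha$ and $u_\beta$, and let the others respond linearly. The effective coupling is $\mathcal H_{\alpha\beta}-u_\alpha\cdot Gu_\beta$. Its variance is $(b+bSb)/M=\Gamma/M$, as required.

The chain approximation to $\chi_I$ diverges at $\tau_{AT}=4J^2\nu\overline{\ell^3}/3r$. In the original variables $M$ cancels, as it must for the mean field de Almeida--Thouless line, and $T_{AT}\propto|\mu|^{\gamma+5/2}$. On this line Eq.~\eqref{vertex} gives, with $y=\tanh(\varphi\ell/\tau)$, the RSB breaking point
\beq
\frac{\overline{\langle x^3\rangle_c^2}}{2\,\overline{\langle x^2\rangle_c^3}}\to\frac{\int_{-1}^1\de y\,4y^2(1-y^2)}{2\int_{-1}^1\de y\,(1-y^2)^2}=\frac12 .
\eeq
This is the value extrapolated numerically in \cite{FU}. It also explains why it coincides with that of the Sherrington--Kirkpatrick model in a large field \cite{T89}.

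\section{Uniqueness and avalanches}

Mean field theory predicts RSB for every $t>0$ and $\tau<\tau_{AT}$. We now show that for small $t$ this fails in every dimension.

In a finite box, let $\Av_\alpha$ be the set of spins that differ between the ground states of $H_I$ with $s_\alpha=1$ and with $s_\alpha=-1$. This is the equilibrium avalanche triggered by sweeping $\varphi_\alpha$. Define
\beq
\NN=2\nu\,\overline\ell\,\sqrt{\frac2\pi}\sum_j\sqrt{\Gamma_{ij}}=\left(\frac t{t_*}\right)^{\gamma+3/2},\qquad
t_*^{-\gamma-3/2}=4\sqrt{\frac3\pi}\;{\rm B}\!\left(\gamma+1,\tfrac32\right)p_0P_0\sum_j\sqrt{\Gamma_{ij}},
\label{N}
\eeq
where B is Euler's beta function. The sum converges because $\Gamma$ decays exponentially. As in the stability argument of \cite{ES}, $\NN$ counts the TLS that are directly destabilized by one flip.

\medskip\noindent\textbf{Theorem.} \emph{(a) Let $\NN<1$ and $K\geq1$. On $\mathbb Z^d$ the model \eqref{HI} has almost surely a unique Gibbs state for each $\tau>0$, and a unique ground state. In every finite box}
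\beq
\overline{|\Av_\alpha|}\leq\frac1{1-\NN},\qquad\chi_I\leq\frac{2\nu(6t)^{3/2}}{\tau(1-\NN)} .
\label{upper}
\eeq
\emph{The contribution of distant spins to both quantities decays exponentially, at a rate bounded below uniformly in $K$, $\tau$ and the box.}

\emph{(b) For any $\NN$, as $K\to\infty$ and the box grows to $\mathbb Z^d$, $\liminf\overline{|\Av_\alpha|}\geq1+\NN$.}
\medskip

The proof uses Weitz's telescoping identity \cite{Weitz}. It was applied to strong random fields on graphs of bounded degree in \cite{Helmuth}; see also \cite{CJN}. Here the degree is infinite and we need an explicit constant uniform in $K$. We get it by integrating exactly over one field at each step.

\subsection{A bound on the effective fields}

Fix the $\ell_\alpha$ and the couplings. Write $I_{\alpha\beta}=\JJ_{\alpha\beta}\ell_\alpha\ell_\beta$ and $h_\alpha=\varphi_\alpha\ell_\alpha$. We use only that the $h_\alpha$ are independent, with densities bounded by $\varrho_\alpha=\nu/K\ell_\alpha$. This property is preserved by constant shifts of the fields.

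In a finite system, add to each $h_\beta$ a perturbation $\vartheta_\beta\in[-\delta_\beta,\delta_\beta]$. Let $2\psi_\alpha$ be the free energy with $s_\alpha=-1$ minus that with $s_\alpha=1$, so that $\langle s_\alpha\rangle=\tanh(\psi_\alpha/\tau)$. Note that $\psi_\alpha-h_\alpha$ does not depend on $h_\alpha$. Let $\osc\psi_\alpha$ be the maximum minus the minimum of $\psi_\alpha$ over all perturbations. We claim that for all $\tau\geq0$
\beq
\EE_h\,\osc\psi_\alpha\leq\sum_\beta2\delta_\beta\,Q_{\alpha\beta},\qquad Q_{\alpha\beta}=\sum_{L\geq0}\ \sum_{\alpha=\alpha_0,\ldots,\alpha_L=\beta}\ \prod_{n=1}^L2|I_{\alpha_{n-1}\alpha_n}|\,\varrho_{\alpha_n},
\label{saw}
\eeq
where the inner sum runs over sequences of distinct spins.

We argue by induction on the number of spins. For one spin $\osc\psi_\alpha=2\delta_\alpha$. In general, number the other spins $\beta=1,\ldots,N$. Let $Z_n$ be the partition function of the system without $\alpha$, with extra fields $+I_{\alpha\beta}$ for $\beta\leq n$ and $-I_{\alpha\beta}$ for $\beta>n$. Then $\psi_\alpha=h_\alpha+\vartheta_\alpha+\frac\tau2\ln(Z_N/Z_0)$. Writing the ratio as a product of $Z_\beta/Z_{\beta-1}$ gives
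\beq
\psi_\alpha=h_\alpha+\vartheta_\alpha+\sum_\beta U_{I_{\alpha\beta}}(\psi'_\beta),\qquad U_I(y)=\frac\tau2\ln\frac{\cosh((y+I)/\tau)}{\cosh((y-I)/\tau)} .
\eeq
Here $\psi'_\beta$ is the effective field of $\beta$ in the system that defines $Z_\beta$, with the extra field on $\beta$ itself omitted. At $\tau=0$ the same identity holds with $U_I(y)=(|y+I|-|y-I|)/2$.

The function $U_I$ is monotone and goes from $-I$ to $I$. The extreme values of $\psi'_\beta$ over the perturbations are $h_\beta+c_\pm$, with $c_\pm$ independent of $h_\beta$. Therefore
\beq
\EE_{h_\beta}\,\osc U_I(\psi'_\beta)\leq\varrho_\beta\int\de h\,\big|U_I(h+c_+)-U_I(h+c_-)\big|=2|I|\varrho_\beta\,(c_+-c_-).
\eeq
It follows that
\beq
\EE_h\,\osc\psi_\alpha\leq2\delta_\alpha+\sum_\beta2|I_{\alpha\beta}|\varrho_\beta\;\EE_h\,\osc\psi'_\beta .
\eeq
The induction hypothesis applies to each $\psi'_\beta$, with sequences that avoid $\alpha$. This proves Eq.~\eqref{saw}.

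\subsection{The upper bounds}

Each step of a sequence has weight $(2\nu/K)|\JJ_{\alpha_{n-1}\alpha_n}|\,\ell_{\alpha_{n-1}}$. These factors are independent because the spins are distinct. Since $\overline{|\JJ_{\alpha\beta}|}=\sqrt{2\Gamma_{ij}/\pi}$, the sequences with $L$ steps have total mean weight at most $\NN^L$. Hence
\beq
\sum_\beta\overline{Q_{\alpha\beta}}\leq\frac1{1-\NN}.
\eeq
The same argument works with $\sqrt{\Gamma_{ij}}$ replaced by $e^{|i-j|/\xi_0}\sqrt{\Gamma_{ij}}$, if $\xi_0$ is so large that the modified $\NN$ is still below one. This gives exponential decay with a length $\xi_0$ that does not depend on $K$, $\tau$ or the box.

Now perturb only $h_\beta$ and let $\delta_\beta\to0$. By Fatou's lemma, Eq.~\eqref{saw} gives $\EE_h|\partial\psi_\alpha/\partial h_\beta|\leq Q_{\alpha\beta}$. At $\tau=0$ the modulus of this derivative is one if $\beta\in\Av_\alpha$ and zero otherwise. This proves the first bound in Eq.~\eqref{upper}.

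For $\tau>0$,
\beq
\langle s_\alpha s_\beta\rangle_c=\frac1{\cosh^2(\psi_\alpha/\tau)}\frac{\partial\psi_\alpha}{\partial h_\beta}.
\eeq
The derivative does not depend on $h_\alpha$, and the average of the first factor over $h_\alpha$ is at most $2\tau\varrho_\alpha$. So $\ell_\alpha\EE_h|\langle s_\alpha s_\beta\rangle_c|\leq2\tau\nu Q_{\alpha\beta}/K$. Together with $|\langle s_\alpha s_\beta\rangle_c|\leq1$ and $\ell\leq\sqrt{6t}$, this proves the second bound.

For uniqueness, take a box of radius $L$ around $\alpha$. Any configuration outside acts as a perturbation with $\delta_\beta=\sum_{\beta'\,{\rm outside}}|I_{\beta\beta'}|$. The couplings $\JJ_{\beta\beta'}$ to the outside are independent of $Q$, so Eq.~\eqref{saw} gives $\overline{\osc\psi_\alpha}\leq{\rm const}\cdot Ke^{-L/\xi_0}$. For $\tau>0$ all Gibbs states then have the same $\langle s_\alpha\rangle$, almost surely. Fixing finitely many other spins only removes them and shifts the fields, so all the conditional probabilities agree as well. The Gibbs state is therefore unique. At $\tau=0$ two ground states can disagree at $\alpha$ only if zero lies between the extreme values of $\psi_\alpha$. The probability of this over $h_\alpha$ is at most $\varrho_\alpha\,\osc\psi_\alpha$, which tends to zero as $L\to\infty$. This completes the proof of (a).

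\subsection{The lower bound}

Fix $\beta\neq\alpha$ and minimize $H_I$ over all the other spins. Up to a constant the result is
\beq
-(h_\alpha+c_\alpha)s_\alpha-(h_\beta+c_\beta)s_\beta-(I_{\alpha\beta}+c)s_\alpha s_\beta,
\eeq
where $c_\alpha$, $c_\beta$ and $c$ do not depend on $h_\alpha$, $h_\beta$ or $\JJ_{\alpha\beta}$. Thus $\beta\in\Av_\alpha$ exactly when $|h_\beta+c_\beta|<|I_{\alpha\beta}+c|$. Since $I_{\alpha\beta}$ is a centered Gaussian, this event is least likely for $c=0$:
\beq
{\rm Prob}(\beta\in\Av_\alpha)\geq{\rm Prob}\big(|\varphi_\beta+c_\beta/\ell_\beta|<|\JJ_{\alpha\beta}|\,\ell_\alpha\big).
\eeq
Regard $c_\beta/\ell_\beta$ as a function of the couplings $\JJ_{\beta\beta'}$ with $\beta'\neq\alpha$. It is odd, because reversing them all is the same as reversing $s_\beta$. Its partial derivatives are at most $\sqrt{6t}$ in modulus. The Gaussian Poincar\'e inequality then gives $\overline{(c_\beta/\ell_\beta)^2}\leq6tKJ^2/r$ in any box.

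This shift is of order $\sqrt K$, while $\varphi_\beta$ has width of order $K$. With probability tending to one, the density of $\varphi_\beta$ on the relevant interval is $(1-o(1))\nu/K$. By Fatou's lemma,
\beq
\liminf_{K\to\infty}K\,{\rm Prob}(\beta\in\Av_\alpha)\geq2\nu\,\overline\ell\;\overline{|\JJ_{\alpha\beta}|},
\eeq
uniformly in the box. Summing over the spins of any finite set of sites, adding $\alpha$ itself and then enlarging the set proves (b). \hfill$\square$

\section{Discussion and conclusions}

The divergence of the bare couplings found in \cite{U22} signals neither a non-perturbative critical point at $H_c$ nor a first order transition there. It marks a crossover of width $M^{-1/2}$, across which isolated double wells appear and the spectral gap is filled according to Eq.~\eqref{dos}. The double wells begin to interact only much deeper in the mean field glass phase. By Eq.~\eqref{chi} and the theorem, if the zero temperature transition survives at finite $M$, it lies at a field
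\beq
H_c(M)\leq H_c-\frac{t_*+o(1)}{\mu_1}\,M^{-1/(3+2\gamma)} .
\eeq
For the flat distribution of \cite{U22} the exponent is $1/3$ and
\beq
t_*^{-3/2}=\frac{8\,p_0P_0}{\sqrt{3\pi}}\sum_j\sqrt{\Gamma_{ij}} .
\eeq
For $\NN<1$ the mean avalanche size lies between $1+\NN$ and $1/(1-\NN)$. These bounds agree to first order in $\NN$, and together with Eq.~\eqref{dos} they could be tested in simulations without fitting parameters.

For $t\geq t_*$ the question is now that of an Ising spin glass in a random field with exponentially decaying couplings. It remains open whether such a model has a transition. If it does, we expect it to be described by the zero temperature theory of \cite{A22,A25}, so that the two routes mentioned in the introduction would lead to the same critical point. We have not shown this. Nor does our analysis cover the part of the mean field line where the replicon mass vanishes.

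Finally, the proof of (b) only requires $\sum_j\Gamma_{ij}<\infty$. For couplings that decay as $|i-j|^{-d}$, as for an elastic kernel, this sum converges while $\sum_j\sqrt{\Gamma_{ij}}$ diverges. The mean avalanche size of the model \eqref{HI} is then infinite for every $t>0$, so the long range case deserves a separate study.

\end{document}
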